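\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\da}{{\downarrow_1}}
\newcommand{\db}{{\downarrow_2}}
\newcommand{\Dep}{\mathrel{\mathsf{D}}}

\title{Maximal Sublattices of Semidistributive Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

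\begin{document}

\begin{abstract}
We disprove the conjecture that the complement of a maximal sublattice of a finite semidistributive lattice is an interval.
We construct a lattice with $34$ elements that is a maximal sublattice of arbitrarily large finite semidistributive lattices, and show that every finite semidistributive lattice occurs as an interval inside one of the resulting complements.
We also show that the conjecture holds for all sublattices of the square of a finite lattice $K$ exactly when $K$ is bounded, and that no polynomial in the size of a semidistributive lattice bounds the number of its maximal sublattices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A sublattice $M$ of a finite lattice $L$ is \newword{maximal} if $M\neq L$ and no sublattice lies strictly between $M$ and $L$.
We call the set $L\setminus M$ the \newword{complement} of $M$.
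When $L$ is distributive, this complement is an interval of $L$ (see \cite{CKT,Rival}).
Adams, Freese, Nation and Schmid \cite{AFNS} extended this to the \newword{bounded} lattices, which are the lattices built from a single point by repeatedly doubling intervals.
(They are also called congruence uniform.)
Each bounded lattice is semidistributive, and it has been conjectured that semidistributivity alone forces the complement to be an interval.
This conjecture is the subject of a recent paper by Adaricheva, Mata, Silberger and Zamojska-Dzienio \cite{AMSZ}; see \cite{Schmid} for earlier background.
We show that it fails, and in a strong way:

\begin{theorem}\label{main}
There is a semidistributive lattice $S$ with $34$ elements that has the following property.
Suppose that $K$ is a finite semidistributive lattice, and $p$ is a prime that exceeds the number of join-irreducible elements of $K$ by at least two.
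Then there is a finite semidistributive lattice $L$ with a maximal sublattice $M\cong S$ such that:
\begin{enumerate}
\item $L\setminus M$ has exactly $2p$ minimal elements;
\item $L\setminus M$ is not order-convex;
\item $L\setminus M$ contains an interval of $L$ that is isomorphic to $K$.
\end{enumerate}
\end{theorem}

In particular, the size of a maximal sublattice places no bound on the size of a semidistributive lattice.
The smallest counterexample produced by the theorem has $106$ elements, and we describe it in Example~\ref{small}.
Since $S$ has eight join-irreducible elements, and $L$ is generated by $M$ together with any one further element, we obtain an embedding theorem.

\begin{corollary}
Every finite semidistributive lattice is isomorphic to an interval in a finite semidistributive lattice with at most nine generators.
\end{corollary}

The lattice $S$ is not bounded.
Our second result says that every semidistributive lattice that is not bounded gives rise to a counterexample.

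\begin{theorem}\label{square}
Suppose that $K$ is a finite semidistributive lattice.
The following are equivalent, where $L$ ranges over the sublattices of $K\times K$ and $M$ ranges over the maximal sublattices of $L$:
\begin{enumerate}
\item $K$ is bounded.
\item Each $L\setminus M$ is an interval.
\item Each $L\setminus M$ has a smallest element.
\item Each $L\setminus M$ is order-convex.
\end{enumerate}
\end{theorem}

The argument has a one-sided version that applies to all finite lattices (Proposition~\ref{one-sided}).
It shows that the theorem of \cite{AFNS} is best possible in the following sense.

\begin{corollary}\label{largest}
Suppose that $\mathcal{C}$ is a class of finite lattices that is closed under sublattices and finite products.
Then complements of maximal sublattices are intervals throughout $\mathcal{C}$ if and only if every member of $\mathcal{C}$ is bounded.
\end{corollary}

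If every complement in $L$ is an interval, then $L$ has at most $|L|^2$ maximal sublattices.
This consequence of the conjecture is also false.

\begin{theorem}\label{many}
For each positive integer $t$, some finite semidistributive lattice $L$ has more than $|L|^t$ maximal sublattices.
\end{theorem}

To count elements, we use Barnard's theorem \cite{Barnard} that the canonical join complex of a finite semidistributive lattice is flag.
The elements of such a lattice are therefore the independent sets of a graph, whose edges can be read off from the map $\kappa$.
In these terms, our counterexamples correspond to unwinding a cycle in the graph for $S$.
To carry this out we use a form of the representation theorem of Reading, Speyer and Thomas \cite{RST}.
The correspondence in \cite{Barnard} between lower covers and canonical joinands supplies the failure of convexity in Theorem~\ref{square}.

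For arbitrary finite lattices, maximal sublattices were already known to behave badly.
It is shown in \cite{AFNS} that there are arbitrarily large finite lattices having a maximal sublattice with $14$ elements, and that the number of maximal sublattices is not polynomially bounded.
Theorems~\ref{main} and~\ref{many} show that both phenomena occur among semidistributive lattices.
In the positive direction, \cite{AMSZ} also takes up join-semidistributive lattices, and describes all complements for convex geometries of convex dimension two.
Finite semidistributive lattices that are not bounded go back to J\'onsson and Nation \cite{JN}, and we do not claim that $S$ itself is new.

\section{Motivation and Examples}

The three examples in this section illustrate the mechanism behind our results.
In each of them $L$ is a lattice of sets, and $M$ consists of the sets that obey some additional implications.

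\begin{example}[Distributive lattices]
Suppose that $L$ is the lattice of order ideals of a finite poset, and that $y\not\le x$ in this poset.
The ideals that obey the implication ``if $x$ is present, then so is $y$'' form a sublattice.
The ideals that violate it form an interval, whose smallest element is the principal ideal of $x$.
By \cite{Rival}, each maximal sublattice containing the top and bottom of $L$ arises from one such implication.
\end{example}

In a lattice that is not distributive, it can be impossible to drop one implication without dropping another.

\begin{example}[Convex subsets of a pentagon]\label{pentagon}
Consider the poset with relations $a<b<c<d$ and $a<e<d$, and let $L$ be the lattice of its order-convex subsets.
This is a convex geometry, so it is join-semidistributive.
Let $M$ consist of $\emptyset$, $\{a\}$, $\{d\}$, and the convex sets that contain $e$.
Equivalently, $M$ is defined by the implications $b\Rightarrow e$ and $c\Rightarrow e$.
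It is a sublattice because $\{a\}\join\{d\}$ contains $e$.

Intersecting a set outside $M$ with $\{b,e\}$ or $\{c,e\}$ produces $\{b\}$ or $\{c\}$.
Moreover,
\[(\{b\}\join\{d\})\meet\{c,e\}=\{c\}\qquad\text{and}\qquad(\{c\}\join\{a\})\meet\{b,e\}=\{b\}.\]
So $M$ and any one further element generate all singletons, and hence all of $L$.
Thus $M$ is maximal, although its complement has the two minimal elements $\{b\}$ and $\{c\}$.
\end{example}

The lattice in Example~\ref{pentagon} is not meet-semidistributive.
To repair this, we use a cycle of length four in place of the cycle formed by $b$ and $c$.

\begin{example}[A semidistributive counterexample]\label{small}
Fix $n\ge1$, and take symbols $\alpha,\beta,\gamma,\delta$ and $a_k,b_k,c_k,d_k$ for $k\in\Z_n$.
Let $L_n$ be the lattice of sets of symbols that obey the following implications for every $k$:
\begin{gather*}
a_k\Rightarrow d_k\Rightarrow\delta,\qquad c_k\Rightarrow b_k\Rightarrow\beta,\qquad \alpha\beta\Rightarrow b_k,\qquad\gamma\delta\Rightarrow d_k,\\
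a_k\beta\Rightarrow b_k,\qquad b_k\gamma\Rightarrow c_k,\qquad c_k\delta\Rightarrow d_{k+1},\qquad d_k\alpha\Rightarrow a_k.
\end{gather*}
The lattice $S$ of Theorem~\ref{main} is $L_1$.
The sets that are invariant under the shift $k\mapsto k+1$ form a sublattice of $L_n$ isomorphic to $S$.
The implications in the second row allow us to carry out this shift by taking joins and meets with invariant sets.
We will see in Section~\ref{construction} that $L_n$ is semidistributive, and that the invariant sublattice is maximal when $n$ is prime.
The lattice $L_2$ has $106$ elements, and the complement of its invariant sublattice has the four minimal elements $\{b_k,\beta\}$ and $\{d_k,\delta\}$.
\end{example}

\section{Finite semidistributive lattices}

\subsection{Definitions}

All lattices and posets below are finite.
A lattice is \newword{meet-semidistributive} if $x\meet y=x\meet z$ implies $x\meet(y\join z)=x\meet y$.
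It is \newword{join-semidistributive} if its dual is meet-semidistributive, and \newword{semidistributive} if it is both.
These properties pass to sublattices and products.
A subset $C$ of a lattice is \newword{order-convex} if $x\le y\le z$ and $x,z\in C$ imply $y\in C$.

Let $\Irr(L)$ denote the set of join-irreducible elements of $L$.
Each $j\in\Irr(L)$ has a unique lower cover $j_*$, and we set
\[\K(j)=\{x\in L: x\ge j_*\text{ and }x\not\ge j\}.\]
We use the following standard result \cite[Corollary~2.55 and Theorem~2.56]{FJN}.

\begin{proposition}\label{kappa}
A lattice $L$ is meet-semidistributive if and only if $\K(j)$ has a largest element $\kappa(j)$ for each $j\in\Irr(L)$.
If $L$ is semidistributive, then $\kappa$ is a bijection from $\Irr(L)$ to the set of meet-irreducible elements.
\end{proposition}

An irredundant join $w=\bigvee F$ is the \newword{canonical join representation} of $w$ if, whenever $w=\bigvee G$, each element of $F$ is below some element of $G$.
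The elements of $F$ are then join-irreducible, and are called \newword{canonical joinands}.
In a semidistributive lattice, each element has a unique canonical join representation \cite[Theorem~2.24]{FJN}.

We need two facts from \cite{Barnard}.
The first is Lemma~3.3 and Proposition~3.4 of that paper.
The second combines the flag property (Theorem~1.1) with the test for a canonical joinand in Lemma~3.6.

\begin{proposition}\label{canonical}
Suppose that $L$ is semidistributive.
\begin{enumerate}
\item\label{cover} If $w$ covers $y$, then there is a smallest element $r$ with $r\join y=w$.
This element is a canonical joinand of $w$, and $y\in\K(r)$.
\item\label{flag} For $F\subseteq\Irr(L)$, the join $\bigvee F$ is a canonical join representation if and only if $j\le\kappa(k)$ for all distinct $j,k\in F$.
\end{enumerate}
\end{proposition}

\subsection{Double posets}

A \newword{double poset} is a set $J$ with two partial orders $\le_1$ and $\le_2$.
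We write $\da x$ and $\db x$ for the two principal order ideals generated by $x$.
We say that $J$ is \newword{separated} if $\da x\cap\db x=\{x\}$ for every $x$.
The unqualified word \newword{ideal} always refers to the order $\le_1$.

An ideal $X$ \newword{reaches} an element $z$ if $X\cap\db z\ne\emptyset$.
Define
\begin{equation}\label{closure}
\cl(X)=\{x\in J: X\text{ reaches every element of }\da x\}.
\end{equation}
Let $X^\perp$ be the largest $\le_2$-ideal disjoint from $X$, that is, the set of elements that $X$ does not reach.
For a $\le_2$-ideal $Y$, let ${}^\perp Y$ be the largest $\le_1$-ideal disjoint from $Y$.
These two maps form a Galois connection, and $\cl(X)={}^\perp(X^\perp)$.
So $\cl$ is a closure operator on ideals.
Its \newword{closed sets} form a lattice $\Lat(J)$, with
\[T\meet T'=T\cap T'\qquad\text{and}\qquad T\join T'=\cl(T\cup T').\]
Exchanging the two orders replaces $\Lat(J)$ by its dual.

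We write $x\to y$ if $\da x\cap\db y\neq\emptyset$, and we set $m(y)={}^\perp(\db y)=\{x:x\not\to y\}$.
The closed sets are exactly the intersections of families of sets $m(y)$.

The next two lemmas are a version of the main theorem of \cite{RST}.
We include proofs because we impose fewer conditions on the two orders.

\begin{lemma}\label{is sd}
Suppose that $J$ is a separated double poset.
Then $\Lat(J)$ is semidistributive.
The map $x\mapsto\langle x\rangle=\cl(\da x)$ is a bijection from $J$ to $\Irr(\Lat(J))$, and $\kappa(\langle x\rangle)=m(x)$.
\end{lemma}

\begin{proof}
We claim that $x$ is the only element $y\in\langle x\rangle$ with $y\to x$.
Given such a $y$, choose $z\in\da y\cap\db x$.
Since $\da x$ reaches $z$, the set $\da x\cap\db z$ is nonempty.
This set is contained in $\da x\cap\db x=\{x\}$, so $x\le_2z\le_2x$.
Thus $z=x$, and $x\le_1y$.
Since $\da x$ also reaches $y$, the set $\da x\cap\db y$ is nonempty.
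It is contained in $\da y\cap\db y=\{y\}$, so $y\le_1x$.
The claim follows.

By the claim, $\langle x\rangle\setminus\{x\}=\langle x\rangle\cap m(x)$ is closed.
Each closed proper subset of $\langle x\rangle$ omits $x$.
So $\langle x\rangle$ is join-irreducible with lower cover $\langle x\rangle\setminus\{x\}$, and it determines $x$.
There are no other join-irreducible elements, because each closed set $T$ is the join of the sets $\langle x\rangle$ with $x\in T$.

We have $m(x)\in\K(\langle x\rangle)$.
Suppose that $T\in\K(\langle x\rangle)$.
Since $x\notin T$, some $z\le_1x$ is not reached by $T$.
Since $T$ contains $\da x\setminus\{x\}$, we must have $z=x$.
So $T$ is disjoint from $\db x$, which means that $T\subseteq m(x)$.
Proposition~\ref{kappa} now says that $\Lat(J)$ is meet-semidistributive.
Exchanging the two orders gives join-semidistributivity.
\end{proof}

\begin{lemma}\label{all sd}
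Each semidistributive lattice $K$ is isomorphic to $\Lat(I)$ for a separated double poset $I$ with $|\Irr(K)|$ elements.
\end{lemma}

\begin{proof}
Take $I=\Irr(K)$.
Let $\le_1$ be the order inherited from $K$, and put $j\le_2k$ when $\kappa(j)\ge\kappa(k)$.
If $j<_1k$ and $j\le_2k$, then $j\le k_*\le\kappa(k)\le\kappa(j)$, which is impossible.
So $I$ is separated.

We show that $j\to k$ if and only if $j\not\le\kappa(k)$.
If $z\le j$ and $\kappa(z)\ge\kappa(k)$, then $j\not\le\kappa(k)$ because $z\not\le\kappa(z)$.
Conversely, if $j\not\le\kappa(k)$, choose $z\le j$ minimal with $z\not\le\kappa(k)$.
Then $z$ is join-irreducible and $\kappa(k)\in\K(z)$, so $z\le_2k$.

Thus $m(k)=\{j:j\le\kappa(k)\}$.
Each element of $K$ is a meet of elements $\kappa(k)$.
So the closed sets are the sets $\{j:j\le x\}$ for $x\in K$, and the lemma follows.
\end{proof}

Let $\Gamma(J)$ be the graph on $J$ in which distinct elements $x$ and $y$ are adjacent when $x\to y$ or $y\to x$.
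Lemma~\ref{is sd} and Proposition~\ref{canonical}(\ref{flag}) give the following.

\begin{corollary}\label{count}
Suppose that $J$ is a separated double poset.
Then the canonical join representations in $\Lat(J)$ correspond to the independent sets of $\Gamma(J)$.
In particular, $|\Lat(J)|$ is the number of these independent sets.
\end{corollary}

Our sublattices will come from maps between double posets.

\begin{lemma}\label{pullback}
Suppose that $\phi:J\to J'$ is a surjective map of double posets, with $\phi(\da x)=\da\phi(x)$ and $\phi(\db x)\subseteq\db\phi(x)$ for all $x\in J$.
\begin{enumerate}
\item\label{weak} If $T'$ is closed in $J'$, then $\phi^{-1}(T')$ is closed in $J$.
\item\label{strong} If $\phi(\db x)=\db\phi(x)$ for all $x$, then $\phi^{-1}$ embeds $\Lat(J')$ as a sublattice of $\Lat(J)$.
Its image consists of the closed sets that are unions of fibers of $\phi$.
\end{enumerate}
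\end{lemma}

\begin{proof}
A subset $X\subseteq J'$ is an ideal if and only if $\phi^{-1}(X)$ is an ideal.
Suppose that this is the case.
If $\phi^{-1}(X)$ reaches $z$, then $X$ reaches $\phi(z)$.
Since $\phi$ maps $\da x$ onto $\da\phi(x)$, formula \eqref{closure} gives $\cl(\phi^{-1}(X))\subseteq\phi^{-1}(\cl(X))$.
This proves (\ref{weak}).

Under the hypothesis of (\ref{strong}), the set $\phi^{-1}(X)$ reaches $z$ if and only if $X$ reaches $\phi(z)$.
Hence $\cl(\phi^{-1}(X))=\phi^{-1}(\cl(X))$.
Because $\phi^{-1}$ is injective and preserves unions and intersections, both assertions follow.
\end{proof}

\subsection{A maximal sublattice of fixed size}\label{construction}

We now prove Theorem~\ref{main}.
Fix $n\ge1$, and let $I$ be a separated double poset, possibly empty, whose underlying set is contained in $\Z_n\setminus\{0,1\}$.
The double poset $J(n,I)$ consists of four elements $\alpha,\beta,\gamma,\delta$ and five families
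\[A=\{a_k\},\quad B=\{b_k\},\quad C=\{c_k\},\quad D=\{d_k\},\quad E=\{e_k\}.\]
The first four families are indexed by $\Z_n$, and $E$ is indexed by $I$.
The Greek letters are minimal in both orders.
The remaining principal ideals are as follows, where comparisons between subscripts are made in $I$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
x&\da x&\db x\\\hline
a_k&\{a_k,d_k,\delta\}&\{a_k,\alpha\}\\
b_k&\{b_k,\beta\}&\{b_k,a_k,\alpha\}\\
c_k&\{c_k,b_k,\beta\}&\{c_k,\gamma\}\\
d_k&\{d_k,\delta\}&\{d_k,c_{k-1},\gamma\}\\
e_k&\{e_i,d_i:i\le_1k\}\cup\{\delta\}&\{e_i:i\le_2k\}\cup\{d_0,d_1,c_{-1},c_0,\gamma\}
\end{array}
\]
Each column defines a partial order.
The two sets in each row have only $x$ in common, because $I$ is separated and contains neither $0$ nor $1$.
So $\Lat(J(n,I))$ is semidistributive by Lemma~\ref{is sd}.

We write $J_n$ for $J(n,\emptyset)$.
By \eqref{closure}, $\Lat(J_n)$ is the lattice $L_n$ of Example~\ref{small}.
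We set $S=\Lat(J_1)$, and omit the subscripts on the elements of $J_1$.

\begin{lemma}\label{size}
The lattice $S$ has $34$ elements, and $L_2$ has $106$ elements.
\end{lemma}

\begin{proof}
No element of $J_n$ is non-maximal in both orders.
So two distinct elements are adjacent in $\Gamma(J_n)$ exactly when they are comparable in one of the orders.
Thus $\Gamma(J_n)$ consists of the cycle
\[a_0,b_0,c_0,d_1,a_1,b_1,c_1,\dots,c_{n-1},d_0\]
of length $4n$, together with the vertices $\alpha,\beta,\gamma,\delta$, whose neighborhoods are $A\cup B$, $B\cup C$, $C\cup D$ and $D\cup A$, respectively.

We sort the independent sets by the Greek letters that they contain.
With no Greek letter, we have the $\ell_n$ independent sets of the cycle, where $\ell_1=7$ and $\ell_2=47$.
Each single Greek letter leaves $n$ disjoint edges available.
Each of the four cyclically consecutive pairs leaves $n$ isolated vertices.
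Each of the seven remaining sets of Greek letters leaves nothing.
Corollary~\ref{count} gives $|L_n|=\ell_n+4\cdot3^n+4\cdot2^n+7$.
\end{proof}

For the rest of this subsection, $J=J(n,I)$ and $L=\Lat(J)$.
Let $\phi:J\to J_1$ send the families $A$, $B$, $C$ and $D\cup E$ to $a$, $b$, $c$ and $d$, and fix the Greek letters.
The table shows that $\phi$ satisfies the hypotheses of Lemma~\ref{pullback}(\ref{strong}).
So the closed sets that are unions of fibers form a sublattice $M\cong S$ of $L$.

For $X\subseteq J$, the \newword{$A$-trace} of $X$ is the set $\{k\in\Z_n:a_k\in X\}$.
We define the $B$-, $C$- and $D$-traces in the same way.
A trace is \newword{trivial} if it is $\emptyset$ or $\Z_n$.

\begin{lemma}\label{trivial traces}
A closed set $T$ belongs to $M$ if and only if its four traces are trivial.
\end{lemma}

\begin{proof}
The condition is clearly necessary.
Suppose that it holds.
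If $T\cap D=\emptyset$, then $T\cap E=\emptyset$ because $d_k\le_1e_k$.
If $D\subseteq T$, then $T$ reaches every element of $D\cup E\cup\{\delta\}$, so $E\subseteq T$.
In either case, $T$ is a union of fibers.
\end{proof}

We will use eight elements of $M$, namely the singletons $\{\alpha\},\{\beta\},\{\gamma\},\{\delta\}$ and the sets
\[U_b=B\cup\{\beta\},\qquad U_c=C\cup U_b,\qquad U_d=D\cup E\cup\{\delta\},\qquad U_a=A\cup U_d.\]
To see that they are closed, observe that a Greek letter is reached only by the ideals that contain it.
The sets $\{\beta\}$, $\{\delta\}$, $U_b$ and $U_d$ reach no element outside themselves.
For each of the other four sets, every additional element that it reaches is $\le_1$-above a Greek letter that the set does not contain.

For an ideal $X$, define
\begin{align*}
f_b(X)&=\cl\bigl((X\cap U_a)\cup\{\beta\}\bigr)\cap U_b,&
f_c(X)&=\cl\bigl((X\cap U_b)\cup\{\gamma\}\bigr)\cap U_c,\\
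f_d(X)&=\cl\bigl((X\cap U_c)\cup\{\delta\}\bigr)\cap U_d,&
f_a(X)&=\cl\bigl((X\cap U_d)\cup\{\alpha\}\bigr)\cap U_a.
\end{align*}
These maps take values in $L$.
On $L$, they are built from joins and meets with elements of $M$.
So each sublattice that contains $M$ is closed under all four of them.

\begin{lemma}\label{transport}
Suppose that $X$ is an ideal of $J$ and $k\in\Z_n$.
\begin{enumerate}
\item\label{traces} We have
\begin{align*}
b_k\in f_b(X)&\iff a_k\in X,& c_k\in f_c(X)&\iff b_k\in X,\\
d_{k+1}\in f_d(X)&\iff c_k\in X,& a_k\in f_a(X)&\iff d_k\in X.
\end{align*}
\item\label{principal} We have
\[f_b(\da a_k)=\da b_k,\quad f_c(\da b_k)=\da c_k,\quad f_d(\da c_k)=\da d_{k+1},\quad f_a(\da d_k)=\da a_k.\]
In particular, these principal ideals are closed.
\end{enumerate}
\end{lemma}

\begin{proof}
We read off from the table which elements are reached.

The ideal $(X\cap U_a)\cup\{\beta\}$ reaches $\beta$, and it reaches $b_k$ exactly when $a_k\in X$.
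The ideal $(X\cap U_b)\cup\{\gamma\}$ reaches every element of $C$.
It reaches $b_k$ exactly when $b_k\in X$, and in that case it also reaches $\beta$.
By \eqref{closure}, these observations prove both statements for $f_b$ and $f_c$.

The ideal $(X\cap U_c)\cup\{\delta\}$ reaches $\delta$, and it reaches $d_{k+1}$ exactly when $c_k\in X$.
The ideal $(X\cap U_d)\cup\{\alpha\}$ reaches every element of $A$.
It reaches $d_k$ exactly when $d_k\in X$, and in that case it also reaches $\delta$.
This proves (\ref{traces}) for $f_d$ and $f_a$.

To finish (\ref{principal}), we must check that $f_d(\da c_{k-1})$ and $f_a(\da d_k)$ contain no element $e_i$.
In both cases, the ideal being closed reaches $e_i$ only if $k\in\{0,1\}$, and it reaches $d_i$ only if $i=k$.
Since $i\notin\{0,1\}$, it does not reach both.
\end{proof}

The next lemma is the only place where we need $n$ to be prime.

\begin{lemma}\label{maximal}
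Suppose that $n$ is prime.
Then $M$ is a maximal sublattice of $L$.
\end{lemma}

\begin{proof}
The closed set $\da b_0$ is not in $M$, so $M\ne L$.
Let $N$ be a sublattice that properly contains $M$.
Write $\X_A$ for the collection of $A$-traces of elements of $N$, and define $\X_B$, $\X_C$ and $\X_D$ similarly.
Lemma~\ref{transport}(\ref{traces}) gives
\[\X_A\subseteq\X_B\subseteq\X_C\qquad\text{and}\qquad\{Y+1:Y\in\X_C\}\subseteq\X_D\subseteq\X_A.\]
Comparing cardinalities, we see that all of these inclusions are equalities.
So the four collections are equal to a single collection $\X$, which is invariant under translation.
It is also closed under intersection.

By Lemma~\ref{trivial traces}, $\X$ contains a nonempty proper subset of $\Z_n$.
Choose such a member $Y$ that is minimal under inclusion.
Any two translates of $Y$ are equal or disjoint, so $|Y|$ divides $n$.
Hence $Y$ is a singleton.
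Therefore some $T\in N$ has $B$-trace $\{0\}$, and $T\cap U_b=\da b_0$ belongs to $N$.
Applying Lemma~\ref{transport}(\ref{principal}) repeatedly, we find that $N$ contains $\da x$ for each $x\in A\cup B\cup C\cup D$.

Now fix $k\in I$.
For $s\in\{0,1\}$, put
\[X_s=\{\delta,d_s\}\cup\{d_i:i\le_1k\}.\]
Then $\cl(X_s)$ is a join of sets $\da d_i$, so it belongs to $N$.
The elements reached by $X_s$ are those of $X_s\cup E$.
Since $s\notin I$, it follows that $\cl(X_s)=X_s\cup\{e_i:i\le_1k\}$.
Thus $\cl(X_0)\cap\cl(X_1)=\da e_k$ belongs to $N$.

The four Greek singletons lie in $M$, so we have shown that $N$ contains $\da x$ for every $x\in J$.
Each closed set is a join of these, and so $N=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{all sd}, we have $K\cong\Lat(I)$ for a separated double poset $I$ with at most $p-2$ elements.
Identify $I$ with a subset of $\Z_p\setminus\{0,1\}$, and take $L$ and $M$ as above with $n=p$.
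Lemmas~\ref{size} and~\ref{maximal} say that $M\cong S$ has $34$ elements and is maximal in $L$.

A closed set outside $M$ has a nonempty trace, so it contains some $\da b_k$ or $\da d_k$.
These $2p$ closed sets are pairwise incomparable and lie outside $M$.
This proves (1).

The ideal $U_b\cup\{c_0\}$ is closed, because each additional element that it reaches is $\le_1$-above $\delta$.
In the chain
\[\da b_0\subset U_b\subset U_b\cup\{c_0\},\]
only the middle term belongs to $M$.
This proves (2).

Statement (3) is trivial if $K$ has one element, so assume that $I\neq\emptyset$.
For $Y\subseteq I$, put
\[T_Y=\{\delta\}\cup\{d_i:i\in I\}\cup\{e_i:i\in Y\}.\]
This set is an ideal of $J$ if and only if $Y$ is an ideal of $I$.
In that case, $T_Y$ reaches exactly $\delta$, the elements $d_i$ with $i\in I$, and the elements $e_k$ for which $Y$ reaches $k$ in $I$.
Hence $\cl(T_Y)=T_{\cl(Y)}$.
So $Y\mapsto T_Y$ is an isomorphism from $\Lat(I)$ to the interval $[T_\emptyset,T_I]$ of $L$.
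Each element of this interval has the nontrivial $D$-trace $I$, and therefore lies outside $M$.
\end{proof}

\section{Lattice-theoretic constructions}

\subsection{Sublattices of a square}

In this subsection we prove Theorem~\ref{square}.
For distinct $j,k\in\Irr(K)$, write $j\Dep k$ if there is some $x\in K$ with
\[j\le k\join x\qquad\text{and}\qquad j\not\le k_*\join x.\]
Note that $j\Dep k$ implies $j\not\le k$.
The lattice $K$ is \newword{lower bounded} if the relation $\Dep$ has no directed cycle.
We recall three facts from \cite[Chapter~II]{FJN} (see also \cite{Day}).
A lattice is bounded if and only if both it and its dual are lower bounded.
A semidistributive lattice that is lower bounded is bounded.
Finally, the class of lower bounded lattices is closed under sublattices and finite products.

Call a subset $P\subseteq\Irr(K)$ \newword{$\Dep$-closed} if $j\in P$ and $j\Dep k$ imply $k\in P$.
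For such a set, define
\[R_P=\{(x,y)\in K\times K:\text{each }j\in P\text{ with }j\le x\text{ satisfies }j\le y\}.\]
The following lemma is a form of the standard description of congruences by $\Dep$-closed sets.

\begin{lemma}\label{RP}
Suppose that $P$ is $\Dep$-closed.
Then $R_P$ is a sublattice of $K\times K$, and it contains each pair $(x,y)$ with $x\le y$.
\end{lemma}

\begin{proof}
Only closure under joins needs proof.
Take $(x,y)$ and $(x',y')$ in $R_P$, and suppose that some $j\in P$ satisfies $j\le x\join x'$ and $j\not\le y\join y'$.
Choose $m\ge y\join y'$ maximal with $j\not\le m$.
By symmetry, we may assume that $x\not\le m$.
Choose $k\le x$ minimal with $k\not\le m$.
Then $k$ is join-irreducible and $k_*\le m$.
Maximality of $m$ gives $j\le k\join m$, while $j\not\le k_*\join m$.
So $k=j$ or $j\Dep k$, and in either case $k\in P$.
But then $k\le y\le m$, a contradiction.
\end{proof}

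A \newword{cyclic component} of $K$ is a strongly connected component of the relation $\Dep$ that has at least two elements.

\begin{lemma}\label{component}
Suppose that $Q$ is a cyclic component of a lattice $K$.
Then there is a sublattice $L$ of $K\times K$ with a maximal sublattice $M$ such that:
\begin{enumerate}
\item $(x,x)\in M$ for each $x\in K$, and $(q,q_*)\in L\setminus M$ for each $q\in Q$;
\item $L\setminus M$ has no smallest element.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the smallest $\Dep$-closed set containing $Q$.
Since $Q$ is a strongly connected component, $P\setminus Q$ is also $\Dep$-closed.
Let $M=R_P$, and let $L$ be the sublattice generated by $M$ and the pairs $(q,q_*)$ with $q\in Q$.
Then (1) holds.
All of the generators of $L$ lie in $R_{P\setminus Q}$, so $L\subseteq R_{P\setminus Q}$.
Consequently:
\begin{equation}\label{witness}
\text{if $(u,v)\in L\setminus M$, then some $q\in Q$ has $q\le u$ and $q\not\le v$.}
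\end{equation}

Let $N$ be a sublattice with $M\subsetneq N\subseteq L$.
If $(x,y)\in N$, and $j$ is a join-irreducible element with $j\le x$ and $j\not\le y$, then $N$ contains
\[\bigl((x,y)\meet(j,j)\bigr)\join(j_*,j_*)=(j,j_*).\]
By \eqref{witness}, $N$ therefore contains $(q,q_*)$ for at least one $q\in Q$.
Next, suppose that $(k,k_*)\in N$ and $j\Dep k$, with $x$ as in the definition of $\Dep$.
Then $(k\join x,k_*\join x)\in N$, and the same formula gives $(j,j_*)\in N$.
Since $Q$ is strongly connected, $N$ contains $(q,q_*)$ for every $q\in Q$.
Thus $N=L$, and $M$ is maximal.

Finally, suppose that $(u,v)$ is the smallest element of $L\setminus M$.
Choose $q$ as in \eqref{witness}, and choose $q'\in Q$ with $q\Dep q'$.
Since $(u,v)\le(q',q'_*)$, we have $q\le u\le q'$.
This contradicts $q\Dep q'$.
\end{proof}

We can now characterize lower bounded lattices.
The ``only if'' direction below is a one-sided form of the theorem of \cite{AFNS}, and we include its short proof for completeness.

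\begin{proposition}\label{one-sided}
A lattice $K$ is lower bounded if and only if, for every sublattice $L$ of $K\times K$, the complement of each maximal sublattice of $L$ has a smallest element.
\end{proposition}

\begin{proof}
Lemma~\ref{component} proves the ``if'' direction.
Suppose that $K$ is lower bounded, so that $L$ is as well, and let $M$ be a maximal sublattice of $L$.
If $M$ omits the bottom element of $L$, there is nothing to prove.
Otherwise, each minimal element $j$ of $L\setminus M$ is join-irreducible and has $j_*\in M$.

Let $j$ and $k$ be two such minimal elements, and let $P\subseteq\Irr(L)$ be the smallest $\Dep$-closed set containing $j$.
By Lemma~\ref{RP}, the set
\[N=\{x\in L:(x,m)\in R_P\text{ for some }m\in M\text{ with }m\le x\}\]
is a sublattice containing $M$.
It omits $j$, so $N=M$.
If $k\notin P$, then $(k,k_*)\in R_P$ and hence $k\in N$, which is false.
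So there is a directed path from $j$ to $k$ in the relation $\Dep$.
By symmetry there is also a path from $k$ to $j$, and therefore $j=k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{largest}]
One direction is the theorem of \cite{AFNS}.
For the other, Proposition~\ref{one-sided} and its dual show that each member of $\mathcal{C}$ is lower bounded and has a lower bounded dual.
\end{proof}

To see that convexity also fails, we use canonical joinands.
The argument below is a variant of the usual factorization of the relation $\Dep$ in a semidistributive lattice (compare \cite[Chapter~II]{FJN}).

\begin{lemma}\label{comparable}
Suppose that $K$ is semidistributive and $Q$ is a cyclic component of $K$.
Then $Q$ is not an antichain.
\end{lemma}

\begin{proof}
Assume that $Q$ is an antichain.
Take $j,k\in Q$ with $j\Dep k$, and let $x$ be as in the definition of $\Dep$.
Choose $m\ge k_*\join x$ maximal with $j\not\le m$.
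Then $w=j\join m$ is the unique upper cover of $m$.
Also $k\not\le m$, so $m\in\K(k)$ and $m\le\kappa(k)$.

Proposition~\ref{canonical}(\ref{cover}) provides a canonical joinand $r$ of $w$ with $r\le j$, $r\join m=w$ and $m\in\K(r)$.
Every element strictly above $m$ is above $r$, so $m=\kappa(r)$.
We have $j\le r\join m$ and $j\not\le r_*\join m$, so $j=r$ or $j\Dep r$.
We also have $r\le w\le k\join m$ and $r\not\le k_*\join m$, so $r=k$ or $r\Dep k$.
Hence $r\in Q$.
Since $Q$ is an antichain, $r=j$.

We conclude that $\kappa(j)\le\kappa(k)$ whenever $j\Dep k$ in $Q$.
So $\kappa$ is constant on $Q$, contradicting Proposition~\ref{kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{square}]
If $K$ is bounded, then so is each sublattice of $K\times K$, and (2) holds by \cite{AFNS}.
Clearly (2) implies (3) and (4).

Suppose that $K$ is not bounded.
Since $K$ is semidistributive, it is not lower bounded, and so it has a cyclic component $Q$.
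Take $L$ and $M$ from Lemma~\ref{component}.
Then (3) fails.
By Lemma~\ref{comparable}, there are elements $r<q$ in $Q$.
In the chain
\[(r,r_*)<(r,r)<(q,q_*),\]
only the middle term belongs to $M$.
So (4) fails as well.
\end{proof}

\subsection{Sublattices of a product}

To prove Theorem~\ref{many}, we compare $L_n$ with a second lattice in $n!$ different ways.
Fix $n\ge2$.
Let $J'$ be the double poset obtained from $J_1$ by replacing $a$ with $n$ elements $a'_k$, for $k\in\Z_n$.
Specifically,
\[\da a'_k=\{a'_k,d,\delta\},\qquad\db a'_k=\{a'_k,\alpha\},\qquad\db b=\{b,\alpha\}\cup\{a'_k:k\in\Z_n\},\]
and all other principal ideals are as in $J_1$.
This double poset is separated, so $L'=\Lat(J')$ is semidistributive.
By \eqref{closure}, each principal ideal $\da x$ of $J'$ is closed, and so are the four sets
\begin{equation}\label{four sets}
\{d,\delta,\beta\},\qquad\{\beta,\gamma\},\qquad\{\beta,\delta\},\qquad\{\delta,\alpha\}.
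\end{equation}

For a permutation $\sigma$ of $\Z_n$, define $\phi_\sigma:J_n\to J'$ as follows.
It sends $a_k$ to $a'_{\sigma(k)}$, it sends $b_k$, $c_k$ and $d_k$ to $b$, $c$ and $d$, and it fixes the Greek letters.
Let
\[R_\sigma=\{(T,T')\in L_n\times L':T\subseteq\phi_\sigma^{-1}(T')\}.\]
Lemma~\ref{pullback}(\ref{weak}) applies to $\phi_\sigma$, so $R_\sigma$ is closed under joins.
It is clearly closed under meets.
Observe that $R_\sigma$ contains $(\emptyset,T')$ for each $T'\in L'$, and $(\da x,\da\phi_\sigma(x))$ for each $x\in J_n$.
Each element of $R_\sigma$ is a join of pairs of these two kinds.

\begin{lemma}\label{two generate}
Suppose that $\sigma$ and $\tau$ are distinct permutations of $\Z_n$.
Then $R_\tau\not\subseteq R_\sigma$, and the sublattice $N$ generated by $R_\sigma\cup R_\tau$ contains $R_\rho$ for every permutation $\rho$.
\end{lemma}

\begin{proof}
Choose $k$ with $\sigma(k)\ne\tau(k)$.
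The pair $(\da a_k,\da a'_{\tau(k)})$ lies in $R_\tau\setminus R_\sigma$.
Its meet with $(\da a_k,\da a'_{\sigma(k)})$ is
\[v_k=(\da a_k,\{d,\delta\}),\]
so $v_k\in N$.

We show that $v_k\in N$ implies $v_{k+1}\in N$.
Below, the first coordinates are computed by Lemma~\ref{transport}(\ref{principal}), and the second coordinates by the fact that the sets \eqref{four sets} are closed.
We write $\bar\omega$ for the pair $(\{\omega\},\{\omega\})$.
\begin{align*}
(v_k\join\bar\beta)\meet(\da b_k,\da b)&=(\da b_k,\{\beta\}),\\
\bigl((\da b_k,\{\beta\})\join\bar\gamma\bigr)\meet(\da c_k,\da c)&=(\da c_k,\{\beta\}),\\
\bigl((\da c_k,\{\beta\})\join\bar\delta\bigr)\meet(\da d_{k+1},\da d)&=(\da d_{k+1},\{\delta\}),\\
\bigl((\da d_{k+1},\{\delta\})\join\bar\alpha\bigr)\meet(\da a_{k+1},\da a'_{\sigma(k+1)})&=(\da a_{k+1},\{\delta\}).
\end{align*}
At each step we join and meet with elements of $R_\sigma$, so each result lies in $N$.
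Joining the last one with $(\emptyset,\{d,\delta\})$ gives $v_{k+1}$.
Thus $v_k\in N$ for all $k\in\Z_n$.

Now let $\rho$ be any permutation.
If $x\notin A$, then $(\da x,\da\phi_\rho(x))$ already lies in $R_\sigma$.
If $x=a_k$, then this pair is the join of $v_k$ and $(\emptyset,\da a'_{\rho(k)})$.
Therefore $R_\rho\subseteq N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
Let $L$ be the sublattice of $L_n\times L'$ generated by all of the $R_\sigma$.
It is semidistributive.
Since $|J_n|=4n+4$ and $|J'|=n+7$, it has at most $2^{5n+11}$ elements.

By Lemma~\ref{two generate}, each $R_\sigma$ is a proper sublattice of $L$, and hence is contained in a maximal sublattice.
The same lemma says that no proper sublattice of $L$ contains two of them.
So $L$ has at least $n!$ maximal sublattices, and $n!>2^{t(5n+11)}$ when $n$ is large.
\end{proof}

\section{Discussion and open problems}

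We have not tried to minimize the numbers $34$ and $106$.
By \cite{AFNS}, a counterexample to the interval conjecture cannot be bounded.
Theorem~\ref{square} turns any semidistributive lattice $K$ that is not bounded into a counterexample with at most $|K|^2$ elements, but it says nothing about the maximal sublattices of $K$ itself.

\begin{question}
How many elements does the smallest semidistributive counterexample have?
\end{question}

The construction in Section~\ref{construction} unwinds a cycle of the relation $\Dep$ in one particular lattice.
It would be interesting to know how widely this can be done.

\begin{question}
Which lattices occur as a maximal sublattice of infinitely many pairwise non-isomorphic finite semidistributive lattices?
\end{question}

Finally, the convex dimension of a convex geometry is the width of its poset of meet-irreducible elements.
The lattice in Example~\ref{pentagon} has convex dimension four, while the results of \cite{AMSZ} cover convex dimension two.

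\begin{question}
Suppose that $L$ is a convex geometry of convex dimension three.
Must the complement of each maximal sublattice of $L$ have a smallest element?
\end{question}

\end{document}
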